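\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hull}{\mathrm{hull}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

\title{Min-Rep with large girth and the bicriteria hardness\\ of approximating basic spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the basic spanner problem when the algorithm may exceed the stretch of the optimal solution. Assuming $NP\not\subseteq BPTIME(2^{polylog(n)})$, we show that for all constants $k\ge 3$ and $\epsilon>0$ it is hard to distinguish unweighted undirected graphs that have a $3$-spanner with at most $2n$ edges from those in which every $k$-spanner has at least $n\cdot 2^{\log^{1-\epsilon}n}$ edges. Thus no constant relaxation of the stretch permits a polylogarithmic approximation. Dinitz, Kortsarz and Raz proved this gap when the two stretches are equal, but in their instances it vanishes once the stretch is raised by $4$. We also answer the question left open in their paper, by showing that Min-Rep remains hard when the Min-Rep graph itself, rather than its supergraph, has girth greater than $k$. The hardness is $n^{\Omega(1/(k+\log^{\epsilon}n))}$, which is optimal up to the constant in the exponent when $k\ge\log^{\epsilon}n$. Our main techniques are a sampling lemma for paths, and a way of sharing edges among many copies of a graph, along cosets in $\SL_2$, without creating useful shortcuts.
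\end{abstract}

\section{Introduction}

This paper concerns two questions about short cycles in reductions from Label Cover. In a reduction to an undirected network design problem, each demand has a few intended paths, and choosing among them amounts to choosing labels. A short cycle gives a solution a way around this choice. Dinitz, Kortsarz and Raz~\cite{DKR} showed how to remove the short cycles of the constraint graph, and deduced that the basic $k$-spanner problem is hard to approximate. Two kinds of short cycles survive in their construction. The first lies in the graph on the labels, and they asked whether Min-Rep is hard without it. The second is created by the reduction to spanners, and it makes the instances easy as soon as the stretch is slightly relaxed. We deal with both.

\subsection{Label Cover and Min-Rep}

A \emph{Label Cover} instance consists of a bipartite graph $(U,V,E)$, alphabets $\Sigma$ and $\Sigma'$, and a map $\pi_e:\Sigma\to\Sigma'$ for each edge $e$. A labeling gives each vertex of $U$ a label in $\Sigma$ and each vertex of $V$ a label in $\Sigma'$. It satisfies $e=(u,v)$ if $\pi_e$ sends the label of $u$ to the label of $v$. The \emph{value} is the largest fraction of edges satisfied by one labeling.

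In \emph{Min-Rep}~\cite{Kor} we are given a bipartite graph, the \emph{Min-Rep graph}, with each side partitioned into \emph{supervertices}. Two supervertices form a \emph{superedge} if some edge joins them. A set of vertices \emph{covers} the superedge if it contains both ends of such an edge, and a \emph{REP-cover} is a set that covers all superedges. The goal is to find a smallest REP-cover. The \emph{girth} of an instance is that of the Min-Rep graph. Its \emph{supergirth} is the girth of the graph of superedges.

\subsection{The basic $k$-spanner problem and previous work}

A \emph{$k$-spanner} of an unweighted undirected graph is a subgraph in which the ends of every edge of the graph are at distance at most $k$. The \emph{basic $k$-spanner problem} asks for one with the fewest edges. Every graph has a $(2r-1)$-spanner with $O(n^{1+1/r})$ edges, which can be found greedily~\cite{ADDJS}. There is an $O(\log n)$-approximation for $k=2$~\cite{KP}, and there are $\tilde O(n^{1/3})$-approximations for $k=3$ and $k=4$~\cite{BBMRY,DZ}. Kortsarz~\cite{Kor} proved logarithmic hardness. Dinitz, Kortsarz and Raz~\cite{DKR}, using a reduction of Elkin and Peleg~\cite{EP}, improved this to $2^{(\log^{1-\epsilon}n)/k}$ for $k\ge3$.

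A natural response to this hardness is a \emph{bicriteria} approximation, in which the algorithm competes with the best $k$-spanner but may itself use a larger stretch. Chlamt\'a\v{c} and Dinitz~\cite{CD} raised this possibility. Haeupler, Hershkowitz and Zuzic~\cite{HHZ} note that the known reductions break down for such algorithms, and give polylogarithmic bicriteria approximations even with edge costs. In the directed setting, bicriteria hardness is known for transitive-closure spanners under the Projection Games Conjecture~\cite{CJMN}. For the basic problem, stretch $O(\log n)$ always suffices for $O(n)$ edges. As far as we know, it was open whether a constant factor in the stretch suffices for a constant factor in the size.

\subsection{Our results}

Our main result rules this out, even when the optimal $3$-spanner has linear size.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $\epsilon>0$ be constants. Unless $NP\subseteq BPTIME(2^{polylog(n)})$, no polynomial-time algorithm distinguishes connected $n$-vertex graphs that have a $3$-spanner with at most $2n$ edges from those in which every $k$-spanner has at least $n\cdot2^{\log^{1-\epsilon}n}$ edges.

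The same holds with any constant in place of $2^{\log^{1-\epsilon}n}$ unless $NP\subseteq BPP$. It holds with $n^{c/\log\log n}$, for some $c=c(k)>0$, under the randomized Exponential Time Hypothesis.
\end{theorem}

For constant $k$ this contains the spanner theorem of~\cite{DKR}. The stretch $3$ cannot be lowered to $2$, by the algorithm of~\cite{KP}. Our second result answers the question at the end of~\cite{DKR}, which explicitly allows supergirth $4$.

\begin{theorem}\label{thm:minrep}
There is a constant $c>0$ with the following property. Let $0<\epsilon<1$ be constant, and let $3\le k(n)\le\log n/\log\log n$ be computable in time polynomial in $n$. Unless $NP\subseteq BPTIME(2^{polylog(n)})$, Min-Rep on $n$ vertices with girth greater than $k$ has no polynomial-time $n^{c/(k+\log^{\epsilon}n)}$-approximation. It does have an $O(n^{1/\lfloor k/2\rfloor}\log n)$-approximation.
\end{theorem}

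So for $\log^{\epsilon}n\le k\le\log n/\log\log n$ the best possible ratio is $n^{\Theta(1/k)}$.

\subsection{Why the reduction in~\cite{DKR} does not tolerate extra stretch}

In that reduction an intended path uses two \emph{selection edges}, each of which picks a label, and one edge of the Min-Rep graph between them. Many copies of the demands share one Min-Rep graph, so only the selection edges are costly. But the selection edges that are not chosen must be spanned too. This is done by a sparse set of stars that does not depend on the labeling and spans every selection edge with stretch $3$. Hence every instance, satisfiable or not, has a $(k+4)$-spanner of linear size.

Any reduction in which the selection edges have such a fixed sparse spanner loses its gap at some constant multiple of the stretch. So the selection edges must themselves be hard to span. This conflicts with the sharing, which arranges them in complete bipartite graphs.

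\subsection{Some remarks on our techniques}

We build the graph in layers. The selection edges of one layer are the demands of the next, and only the last layer is easy. In a satisfiable instance every edge is spanned by three edges. In an unsatisfiable one, a path of length $k$ must miss some layer, and we work upward from that layer. The tool for this is a sampling lemma: selection edges serve few demands, even through long unintended paths. It extends the subsampling argument of~\cite{DKR} from edges to paths. The use of random high-girth constructions to control unintended paths is due to Andrews~\cite{And}.

It remains to make the edges between labels cheap. We take one copy of the graph for each element of a group $\Gamma=\SL_2(\F_Q)$, and identify the copies of a vertex $v$ along the cosets of a small subgroup $H_v$. Adjacent labels get subgroups with a large intersection, so the edge between them is shared by many copies. Unrelated labels get subgroups that behave freely on short words. As a result, a short path that leaves one copy can return only to a vertex that it could have reached by cheap edges anyway.

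To choose these subgroups consistently we need constraints that are translations in an abelian group. We get them from the $2$-to-$1$ Games Theorem by a variant of the long code reduction of Khot, Kindler, Mossel and O'Donnell~\cite{KKMO}. Theorem~\ref{thm:minrep} is simpler and independent of all this, so we prove it first.

\section{Min-Rep with large girth}

The idea is to take a random lift of the Min-Rep graph, in the spirit of~\cite{AL}, while splitting the supervertices on one side only.

\begin{proof}[Proof of Theorem~\ref{thm:minrep}]
We start from the regular instances of~\cite[Section 3]{DKR}, obtained by $\ell$-fold parallel repetition~\cite{Raz}. A formula of size $N$ gives a Label Cover instance with $|U|=|V|=N^{O(\ell)}$, all degrees $D=15^\ell$, and alphabets of size at most $\sigma=7^\ell$. Its value is $1$ if the formula is satisfiable, and otherwise at most $\delta=2^{-c_0\ell}$, for a constant $0<c_0\le1$. We will take $\ell$ large.

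Let $h=(D\sigma)^{k+1}$. There is a left supervertex $\{(u,j,a):a\in\Sigma\}$ for each $u\in U$ and $j\in[h]$. There is a right supervertex $\{(v,j',b):j'\in[h],\,b\in\Sigma'\}$ for each $v\in V$. For each edge $e=(u,v)$, each $j$ and each $a$, choose $j'\in[h]$ uniformly and independently, and join $(u,j,a)$ to $(v,j',\pi_e(a))$. There are $M=|U|hD$ superedges. If some labeling satisfies all edges, the $2|U|h$ vertices that agree with it form a REP-cover.

Suppose instead that the value is at most $\delta$. Let $g=\delta^{-1/2}/23$ and fix a set $S$ of $\lfloor g|U|h\rfloor$ vertices. Call a left supervertex \emph{heavy} if it has more than $8g$ vertices of $S$, and a right one heavy if it has more than $8gh$. At most $M/8$ superedges have a heavy end. Let $y_{v,b}$ be the fraction of $j'$ with $(v,j',b)\in S$. The superedge given by $e=(u,v)$ and $j$ is covered with probability at most
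\[
\sum_{a:\,(u,j,a)\in S}y_{v,\pi_e(a)} .
\]
Form a random labeling from the supervertices that are not heavy. Pick $j$ uniformly, give $u$ each label $a$ with $(u,j,a)\in S$ with probability $1/(8g)$, and give $v$ the label $b$ with probability $y_{v,b}/(8g)$. This shows that the displayed sums, over the superedges with no heavy end, total at most $64g^2\delta M\le M/8$. Superedges are covered independently, so by Hoeffding's inequality $S$ covers more than $M/2$ of them with probability at most $e^{-M/8}$. There are at most $(2e\sigma)^{g|U|h}\le e^{M/16}$ choices of $S$. Hence with high probability none covers more than $M/2$.

Forgetting the middle coordinate maps a cycle of length $r$ to a closed walk in a graph with at most $2\sigma|U|$ vertices and degrees at most $D\sigma$. Each walk comes from at most $h^r$ possible cycles, and each of these is present with probability at most $h^{-r}$. So the expected number of cycles of length at most $k$ is at most $4\sigma|U|(D\sigma)^k\le M/100$. With probability at least $0.96$ we can destroy them all by deleting at most $M/4$ superedges, together with their edges. In the satisfiable case the small cover remains. In the other case no set of size $\lfloor g|U|h\rfloor$ covers what is left. The gap is $g/2=2^{\Omega(\ell)}$.

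The instance has at most $2^{c_1\ell(k+\log N)}$ vertices, for a constant $c_1$. Take $n=2^{\lceil\log^{1/\epsilon}N\rceil}$, $k=k(n)$ and $\ell=\lfloor\log n/(c_1(k+\log^\epsilon n))\rfloor$, and pad to $n$ vertices with isolated ones. This gives the hardness.

For the algorithm, the Moore bound shows that every subgraph has a vertex of degree $O(n^{1/\lfloor k/2\rfloor})$. So we can orient the edges with out-degrees of this order. Say that a vertex \emph{hits} a superedge if it is the tail of one of its edges. A REP-cover hits all superedges, so greedy set cover hits them all with $O(\log n)\cdot\mathrm{OPT}$ vertices. Output these vertices and their out-neighbors.
\end{proof}

\section{Shift games and the group $\SL_2$}

\subsection{Shift games}

Let $A$ be a group isomorphic to a power of $\Z_2$, written multiplicatively. A \emph{shift game} over $A$ consists of a finite set $P$ of \emph{positions} and a distribution on \emph{constraints} $(p,p',\tau)\in P\times P\times A$, under which each of $p$ and $p'$ is uniform. We call $\tau$ the \emph{shift}. A pair of maps $\lambda,\lambda':P\to A$ satisfies the constraint if $\lambda'(p')=\lambda(p)\tau$. The value is the largest probability of being satisfied by one pair. If each position is given a left and a right \emph{list} of elements of $A$, the lists \emph{cover} the constraint when some $a$ in the left list of $p$ has $a\tau$ in the right list of $p'$.

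We use three known results.
\begin{enumerate}
\item[(i)] \emph{The $2$-to-$1$ Games Theorem}~\cite{KMS1,DKKMS1,DKKMS2,KMS2}. For every $\zeta>0$ there are alphabets for which it is NP-hard to distinguish value at least $1-\zeta$ from value at most $\zeta$, in Label Cover instances where every $\pi_e$ is $2$-to-$1$.
\item[(ii)] \emph{Noise stability}~\cite[Theorem 3.1]{DMR}. Let $\mathcal N$ be a symmetric Markov operator on a finite set $\Omega$, whose nontrivial eigenvalues have absolute value at most $1/2$. For every $\epsilon'>0$ there are $r$ and $\kappa>0$ such that the following holds for all $d$. If $f,f':\Omega^d\to[0,1]$ both have mean $\mu$, and no coordinate has degree-$r$ influence at least $\kappa$ on both, then $\langle f,\mathcal N^{\otimes d}f'\rangle\le\mu^{4/3}+\epsilon'$. Here the Gaussian term of~\cite{DMR} is bounded by $\mu^{4/3}$ using hypercontractivity. The degree-$r$ influence of a coordinate is the Fourier weight of the terms of degree at most $r$ that involve it. These influences sum to at most $r$.
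\item[(iii)] \emph{Parallel repetition}~\cite{DS}. The $T$-fold repetition of a Label Cover instance of value at most $\delta$, possibly with weighted edges, has value at most $(4\delta)^{T/4}$.
\end{enumerate}

The point of the next lemma is that the list size does not depend on $\eta$.

\begin{lemma}\label{lem:shift}
For every $0<\eta<1$ there is an integer $b\ge1$ such that, for every $T\ge1$, a 3CNF formula of size $N$ can be turned in time $N^{O(T)}$ into a shift game over $\Z_2^{bT}$ with the following properties. If the formula is satisfiable, then some lists of size at most $16^T$ cover a random constraint with probability at least $1-\eta^T$. Otherwise the value is at most $\eta^T$.
\end{lemma}

\begin{proof}
Let $\delta=\eta^4/4$, and choose $B=\Z_2^b$ with $|B|^{-1/3}\le\delta/3$. Let $\mathcal N$ act on $\Omega=B^2$ by resampling one of the two entries, chosen at random. Its nontrivial eigenvalues are $1/2$ and $0$. Take $r,\kappa$ from (ii) with $\epsilon'=\delta/(3|B|)$. Take an instance from (i), with $\zeta\le(\eta/2)^b$ and $\zeta(|B|r/\kappa)^2\le\delta/3$.

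Each $u\in U$ has a table $f_u:\Omega^{\Sigma\times\{1,2\}}\to B$, and each $v\in V$ has a table $f_v:\Omega^{\Sigma'\times\{1,2\}}\to B$. The tables are folded: multiplying every entry of the input by $c\in B$ multiplies the output by $c$. So a table is given by its values on the inputs with first entry $1$, and it takes each value with probability $1/|B|$.

Pick a random edge $e=(u,v)$, and fix a map $\iota:\Sigma\to\{1,2\}$ that is injective on each fiber of $\pi_e$. Pick a uniform input $X$ of $f_u$. Define $Y^0$ by $Y^0_{\pi_e(j),\iota(j)}=X_{j,\iota(j)}$, and obtain $Y$ by applying $\mathcal N$ to every coordinate of $Y^0$. The test is $f_u(X)=f_v(Y)$. By folding, it is a shift constraint between two stored values.

Given a labeling, let the list of a stored input of $f_u$ consist of the four entries in its coordinates $(j,1)$ and $(j,2)$, where $j$ is the label of $u$. Do the same for $f_v$. If $e$ is satisfied, one entry of $X_{j,\iota(j)}$ survives in $Y$, and the constraint is covered. So in the satisfiable case lists of size at most $4$ cover all but a $\zeta$ fraction of the constraints.

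In the other case fix the tables. Call a label $j$ \emph{influential} for a table $f$ if $(j,1)$ or $(j,2)$ has degree-$r$ influence at least $\kappa$ on some indicator $\mathbf 1[f=c]$. A table has at most $|B|r/\kappa$ influential labels. Choosing among them at random shows that for all but a $\delta/3$ fraction of the edges, $\pi_e$ maps no influential label of $f_u$ to an influential label of $f_v$. For such an edge and $c\in B$, apply (ii) to $\Pr[f_u(X)=c\mid Y^0]$ and $\mathbf 1[f_v=c]$. The hypothesis holds because conditional expectation only deletes Fourier terms. Summing over $c$, the test passes on this edge with probability at most $2\delta/3$. Thus the value is at most $\delta$.

To make both marginals uniform, replace each stored input by one clone for every constraint in which it occurs, counted with multiplicity. Let a sampled constraint use a random clone of each of its two ends. The two sides now have equally many clones. Lists carry over, and the value does not increase.

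Finally take the $T$-fold repetition. By (iii) the value in the unsatisfiable case is at most $\eta^T$. In the satisfiable case use products of the lists on the left. On the right use all tuples that lie in the lists in all but at most $T/b$ coordinates. There are at most $2^T4^T|B|^{T/b}=16^T$ such tuples. An uncovered constraint has more than $T/b$ uncovered coordinates, which has probability at most $2^T\zeta^{T/b}\le\eta^T$.
\end{proof}

\subsection{Two lemmas on $\SL_2$}

Let $q$ be a power of $2$, and let $Q\ge q^2$ be a power of $q$. Put $\Gamma=\SL_2(\F_Q)$ and $H=\SL_2(\F_q)$. The stabilizer $U_\omega\le\Gamma$ of a nonzero vector $\omega$ depends only on the direction of $\omega$, and is isomorphic to the additive group of $\F_Q$. Let $\chi$ be the distribution that picks one of the $q+1$ directions $\omega$ of $\F_q^2$ uniformly, and then a uniform $x\in U_\omega$.

\begin{lemma}\label{lem:mix}
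Every $x$ in the support of $\chi$ has $|H\cap xHx^{-1}|\ge q$. If $f,f':\Gamma\to\{0,1\}$ have means $\mu,\mu'$, then for uniform $g\in\Gamma$ and $x\sim\chi$,
\[
\E\,f(g)f'(gx)\le\mu\mu'+\sqrt{2/q}\,\sqrt{\mu\mu'}.
\]
\end{lemma}

\begin{proof}
An element of $U_\omega$ commutes with the $q$ elements of $U_\omega\cap H$. This gives the first claim.

For the second, let $\Pi_\omega$ average a function over the cosets $gU_\omega$. It is an orthogonal projection, and we restrict it to functions of mean zero. For two different directions we may change basis so that the cosets correspond to the first and second columns of $g$. Then $\|\Pi_\omega\Pi_{\omega'}\|$ is the second normalized singular value of the $Q$-regular bipartite graph on nonzero vectors defined by $\det(z,z')=1$. Its biadjacency matrix $M$ satisfies $MM^{\top}=QI+J-J'$. Here $J$ is the all-ones matrix and $J'$ is the positive semidefinite $0/1$ matrix that indicates proportional vectors. So $\|\Pi_\omega\Pi_{\omega'}\|\le Q^{-1/2}$. The average $\Pi$ of the $q+1$ projections therefore has $\|\Pi\|^2=\|\Pi^2\|\le1/(q+1)+Q^{-1/2}\le2/q$.
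\end{proof}

The next lemma says that $\Gamma$ has no short identities with constants. This is a known phenomenon; see Bradford, Schneider and Thom~\cite{BST}. We prove the form that we need. A word $z_1c_1z_2\cdots c_{\ell-1}z_\ell$ with $\ell\ge1$ is \emph{reduced} if each $z_j$ is a variable or the inverse of one, each $c_j$ is in $\Gamma$, and $c_j\ne1$ whenever $z_{j+1}=z_j^{-1}$.

\begin{lemma}\label{lem:word}
If $Q\ge4\ell$ and the variables are independent and uniform in $\Gamma$, a reduced word equals $1$ with probability at most $2\ell/Q$.
\end{lemma}

\begin{proof}
Replace the variables by $2\times2$ matrices of indeterminates, and inverses by adjugates. We claim that the resulting matrix is not identically scalar. Write $\langle u,v\rangle=\det(u,v)$. For each variable substitute the map $u\langle v,\cdot\rangle$, with its own pair of indeterminate vectors $u,v$. In characteristic $2$ the adjugate of this map is $v\langle u,\cdot\rangle$. The word becomes a rank one matrix times $\ell-1$ factors of the form $\langle w,c_jw'\rangle$. The vectors $w,w'$ are the same indeterminate exactly when $z_{j+1}=z_j^{-1}$. In that case $c_j$ is not scalar, since $1$ is the only scalar in $\Gamma$. So every factor is a nonzero polynomial, and the claim follows.

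The entries have degree at most $\ell$. By the Schwartz--Zippel lemma, uniformly random matrices give a scalar with probability at most $\ell/Q$. They are all invertible with probability at least $1-2\ell/Q\ge1/2$. Given this, dividing each by the square root of its determinant yields independent uniform elements of $\Gamma$.
\end{proof}

\subsection{Twisted games}

Consider a shift game over a subgroup $A$ of $\Gamma$. Its \emph{twisted game} has position set $P\times\Gamma\times\Gamma$. To sample a constraint, take a constraint $(p,p',\tau)$ of the original game, uniform $\theta,\gamma\in\Gamma$, and $x\sim\chi$, and output
\[
\big((p,\theta,\gamma),\ (p',\theta,\tau\gamma x),\ \tau\big).
\]
This is again a shift game over $A$. Lists for the original game cover it with the same probability.

\begin{lemma}\label{lem:twist}
Twisting increases the value by at most $\sqrt{2/q}$.
\end{lemma}

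\begin{proof}
Fix $\lambda,\lambda'$ and $\theta$. Let $f_{p,a}(g)$ indicate that $\lambda(p,\theta,ag)=a$, and let $\mu_{p,a}$ be its mean. Then $\sum_a\mu_{p,a}=1$. Define $f'$ and $\mu'$ from $\lambda'$ in the same way. Substituting $g=a\gamma$, the probability of success given $(p,p',\tau)$ is
\[
\sum_a\E\,f_{p,a}(g)f'_{p',a\tau}(gx)\le\sum_a\mu_{p,a}\mu'_{p',a\tau}+\sqrt{2/q},
\]
by Lemma~\ref{lem:mix} and Cauchy--Schwarz. The sum on the right is the success probability of a randomized labeling of the original game.
\end{proof}

\section{The layered graph and a sampling lemma for paths}

Fix $k\ge3$ and put $K=3k+1$. From now on implicit constants may depend on $k$, and $T$ is an integer larger than a suitable constant depending on $k$. We are given a formula of size $N$.

\subsection{The construction}

We define shift games $\cG_0,\dots,\cG_{k+1}$ over groups $A_0,\dots,A_{k+1}$, and write $D_i=|A_{i-1}|$. Let $A_0=\Z_2^{6T}$. For $i=1,\dots,k-1$ in turn, obtain $\cG_i$ from Lemma~\ref{lem:shift} with $\eta^T=D_i^{-4K-17}$. By induction $D_i$ is the $T$th power of a constant, so $\eta$ is a constant. Let $A_k=A_{k+1}=\{1\}$. Each of $\cG_0$, $\cG_k$ and $\cG_{k+1}$ has one position and one constraint, with shift $1$. Set
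\[
\alpha=\max_i|A_i|=2^{O(T)},\qquad q=2\alpha^{8K+34},\qquad Q=q^{3k+5}.
\]
Embed each $A_i$ in a subgroup $U_\omega$ of $\Gamma$, and twist all the games. If the formula is unsatisfiable and $1\le i\le k-1$, Lemma~\ref{lem:twist} shows that
\begin{equation}\label{eq:value}
\text{the twisted game of $\cG_i$ has value at most } D_i^{-4K-16}.
\end{equation}

The graph $G$ has disjoint vertex classes $V_0,\dots,V_{k+1}$. A vertex $v$ of any class consists of a \emph{tag} $t(v)\in\Gamma$, a position $(p_i(v),\theta_i(v),\gamma_i(v))$ in each of the $k+2$ twisted games, and a number in $[Q]$. Every combination occurs once in each class. So the classes have a common size $m=N^{O(T)}$. Put $W_i=V_0\cup\dots\cup V_i$.

For $1\le i\le k+1$ we define a random bipartite multigraph $F_i$ between $W_{i-1}$ and $V_i$. It has one edge for each \emph{slot} $(v,a)\in W_{i-1}\times A_{i-1}$, and all slots make independent choices. Sample a constraint of the $i$th twisted game, conditioned on its left position being the $i$th position of $v$. Join $v$ to a uniformly random vertex $u\in V_i$ among those whose $i$th position is the right position of the constraint and whose tag is
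\begin{equation}\label{eq:tag}
t(u)=\theta_{i-1}(v)\,a\,\gamma_{i-1}(v).
\end{equation}
We call $u$ the \emph{head} of the slot. The edge remembers the shift $\tau$ and the element $x$ of its constraint. Let $F=F_1\cup\dots\cup F_{k+1}$.

Fix $a$ and $j<i$. If $v$ is uniform in $V_j$, then the head of $(v,a)$ is uniform in $V_i$. Indeed, its $i$th position and its tag are uniform, and they come from different coordinates of $v$. So the transition matrix from $V_j$ to $V_i$ is doubly stochastic. Its entries are at most $1/Q$.

The edges of $F_{i+1}$ are the \emph{flags of layer $i$}, and we identify them with their slots $(v,a)\in W_i\times A_i$. They are the selection edges: choosing the flag $(v,a)$ gives $v$ the label $a$ in the $i$th game. For $1\le i\le k$, each edge $vv'$ of $F_i$ with head $v'$ and shift $\tau$, and each $a\in A_i$, add a \emph{middle edge} between the head $u$ of $(v,a)$ and the head $u'$ of $(v',a\tau)$, unless $u=u'$. By~\eqref{eq:tag} and the definition of twisting,
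\begin{equation}\label{eq:middle}
t(u')=\theta_i(v)\cdot a\tau\cdot\tau\gamma_i(v)x=t(u)\,x.
\end{equation}
The graph $G$ consists of $F$ and the middle edges. In this section one may think of the middle edges as having cost zero.

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, then with probability at least $0.99$ some set of at most $(k+1)^216^Tm$ edges of $F$, together with the middle edges, is a $3$-spanner of $G$.
\end{lemma}

\begin{proof}
For $1\le i\le k$, give the vertices of $W_{i-1}$ the left lists of their $i$th positions, and the vertices of $V_i$ the right lists. For $i=k$ all lists are $\{1\}$. Choose the flags corresponding to these lists. There are at most $16^Tmk(k+3)/2$ of them, and they include all of $F_{k+1}$. If the constraint of an edge of $F_i$ is covered, its ends are joined by two chosen flags and at most one middle edge. The expected number of uncovered edges of $F_i$ is at most $kmD_i^{-4K-16}$. So with probability at least $0.99$ there are at most $m$ of them in total, and we add them.
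\end{proof}

\subsection{The sampling lemma}

Two flags $(v,a)$ and $(v',a')$ of layer $i$ are \emph{parallel along} a path of $F_i$ from $v$ to $v'$ if $a'$ is $a$ times the product of the shifts on the path. For $1\le i\le k-1$, call a path of $F_i$ \emph{short} if it has at most $K$ edges and all its vertices have degree at most $D_i^2$ in $F_i$. For a set $S$ of flags of layer $i$, let $\hull_i(S)\subseteq F_i$ be the union of all short paths along which two flags of $S$ are parallel. Put $R=\lceil\log_2(2ek\alpha)\rceil=O(T)$.

\begin{lemma}\label{lem:sample}
Suppose that the formula is unsatisfiable, and let $1\le i\le k-1$. With probability at least $1-2^{1-m}$, every set $S$ of flags of layer $i$ satisfies $|\hull_i(S)|\le4KR\max\{|S|,m\}$.
\end{lemma}

\begin{proof}
Write $D=D_i$ and $\Delta=D^2$. By monotonicity it suffices to treat sets of size $s\ge m$. Fix such a set $S$, put $z=Rs$, and suppose that $|\hull_i(S)|\ge4Kz$. For each edge of the hull choose a short path that puts it there, and draw an arc from the edge to every other edge of that path. This digraph has out-degrees less than $K$, so its underlying graph is $(2K-1)$-colorable. Hence there is a set $Z$ of $2z$ edges of the hull, none of whose chosen paths contains another edge of $Z$.

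Now fix a set $Z$ of $2z$ slots of $F_i$. We bound the probability that it has this property. Reveal the edges of $F_i\setminus Z$. Let $L(v)$ be the set of $a$ such that $(v,a)$ is parallel to a flag of $S$ along a short path of $F_i\setminus Z$, possibly of length zero. Here degrees are measured in $F_i\setminus Z$. If $Z$ has the property, then every edge of $Z$ is covered by the lists $L$, and its ends have degree at most $\Delta$ in $F_i$.

We have $\sum_v|L(v)|\le s\Delta^{K+1}$. So at most $s/\Delta$ vertices have $|L(v)|>\Delta^{K+2}$. Replace their lists by empty ones. If $Z$ has the property, this affects at most $s\le z$ of its edges, and at least $z$ of them are still covered.

For any slot $e$ of $F_i$, let $p_e$ be the probability that a fresh choice for $e$ is covered by these lists. Take a uniformly random slot $(v,a)$ and a fresh choice for it. Condition on $a$, on the class of $v$, and on all coordinates of $v$ and of the head other than their $i$th positions. The constraint is then still distributed as in the $i$th twisted game, and each end is determined by its own position. Choosing a random element of each list and using~\eqref{eq:value} gives
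\[
\sum_ep_e\le|F_i|\,\Delta^{2K+4}\Delta^{-2K-8}\le kmD\Delta^{-4}.
\]
The slots of $Z$ choose independently of each other and of the lists. So at least $z$ of them are covered with probability at most $(\sum_ep_e)^z/z!\le\Delta^{-3z}$. There are at most $\binom{kmD}{2z}\le\Delta^{2z}$ choices of $Z$. Thus $S$ violates the bound with probability at most $2^{-Rs}$. There are at most $(ek\alpha)^s$ sets of $s$ flags, and $\sum_{s\ge m}(ek\alpha)^s2^{-Rs}\le2^{1-m}$.
\end{proof}

\subsection{Most small trees are free}

For each vertex $v$ put $H_v=t(v)Ht(v)^{-1}$. Let $\cT$ be a tree in $F$. A \emph{jump of layer $i$} in $\cT$ is a pair of vertices that are the heads of two flags of $\cT$ parallel along a path of $F_i\cap\cT$. Both vertices lie in $V_{i+1}$. The jumps generate an equivalence relation on the vertices of $\cT$, whose classes we call \emph{sheets}. Each sheet lies in one vertex class.

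Let $\Phi$ be the free product of copies of $\Gamma$, one for each sheet. We call $\cT$ \emph{free} if the following holds for all vertices $v_0,\dots,v_k$ of $\cT$ and all $\rho_l\in H_{v_l}$. If $\rho_0\cdots\rho_k=1$ in $\Gamma$, then $\rho_0\cdots\rho_k=1$ in $\Phi$, where $\rho_l$ is read in the copy belonging to the sheet of $v_l$.

A connected subgraph of $F$ with at most $K$ edges is \emph{good} if it is a free tree and, for $1\le i\le k-1$, all its vertices have degree at most $D_i^2$ in $F_i$. Otherwise it is \emph{bad}. Two parallel edges count as a cycle. An edge of $F$ is bad if it lies in a bad subgraph.

\begin{lemma}\label{lem:bad}
With probability at least $0.99$ there are at most $m$ bad edges.
\end{lemma}

\begin{proof}
The \emph{shape} of a subgraph is its underlying multigraph, together with the class of each vertex and the element $a$ in the slot of each edge. There are $O(\alpha^K)=O(q)$ shapes. It suffices to show that each shape has $O(m/q^2)$ bad copies in expectation, and then to apply Markov's inequality.

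Fix a shape that is a tree. A \emph{placement} maps its vertices to vertices of the right classes, not necessarily injectively, and assigns to each edge a constraint of the untwisted game and an element $x$. Its \emph{weight} is the product, over the edges, of the probability that the corresponding slot makes the prescribed choice. An injective placement occurs in $F$ with probability equal to its weight. By double stochasticity, the total weight of all placements is $m$.

For a shape with a cycle, apply this to a spanning tree. An additional edge has probability at most $1/Q$, so the expected number of copies is at most $m/Q$. Next consider degrees. A vertex of $W_{i-1}$ has degree $D_i$ in $F_i$. Given that a placement occurs, the degree of a vertex of $V_i$ is at most $K$ plus a sum of independent indicators with total mean at most $kD_i$. By a Chernoff bound it exceeds $D_i^2$ with probability at most $2^{-D_i^2/2}$. This is at most $q^{-2}$, because $D_i\ge2^T$ and $q=2^{O(T)}$.

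It remains to show that a placement drawn according to weight is free with probability $1-O(q^{-2})$. Condition on everything except the tags and the coordinates $\theta_i,\gamma_i$. This determines the sheets. The remaining coordinates are uniform among the solutions of the equations~\eqref{eq:tag} and
\[
\theta_i(v')=\theta_i(v),\qquad\gamma_i(v')=\tau\gamma_i(v)x\qquad\text{for each $F_i$-edge $vv'$ of the tree, with head $v'$.}
\]
The tags of class $0$ are unconstrained. For $0\le i\le k$, the tags of class $i+1$ interact only with the coordinates $\theta_i,\gamma_i$. So we can solve the equations for each $i$ separately.

Call a component of the $F_i$-edges of the tree, on the vertices of class at most $i$, a \emph{block}. (There are no $F_0$-edges.) On a block $\beta$ the displayed equations say that $\theta_i(v)=\theta_\beta$ and $\gamma_i(v)=\sigma_v\gamma_\beta\xi_v$. Here $\theta_\beta,\gamma_\beta$ are unknowns, $\sigma_v\in A_i$ is the product of the shifts from a base vertex to $v$, and $\xi_v\in\Gamma$ is a constant. Define the \emph{level} of a flag $(v,a)$ to be $a\sigma_v$. Two flags at a block are parallel exactly when they have the same level. A flag of level $\ell$ with head $u$ gives the equation $t(u)=\theta_\beta\ell\gamma_\beta\xi_v$.

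The flags join the blocks and the vertices of class $i+1$ into a forest. Ignore blocks with no flags, and root every other component at a vertex of class $i+1$. The tags of the roots and the elements $\theta_\beta$ may be chosen freely, and they determine everything else. Namely, let $u$ be the parent of $\beta$ and $u'$ a child, attached by flags at $v$ and $v'$ of levels $\ell$ and $\ell'$. Then
\[
t(u')=\theta_\beta\,\ell'\ell\,\theta_\beta^{-1}\;t(u)\;\xi_v^{-1}\xi_{v'}.
\]
We now write each tag as $t(u)=w_uc_u$, where $c_u$ is a constant and $w_u$ is a word in independent uniform variables. For a root $u$, or a vertex of class $0$, let $w_u$ be a new variable $y_u$ and let $c_u=1$. For a block $\beta$ with parent $u$, substitute $\theta_\beta=w_uy_\beta$, so that $y_\beta$ is a new uniform variable. Then $c_{u'}=c_u\xi_v^{-1}\xi_{v'}$, and
\[
w_{u'}=w_u\quad\text{if }\ell'=\ell,\qquad\qquad w_{u'}=w_u\cdot y_\beta(\ell'\ell)y_\beta^{-1}\quad\text{otherwise.}
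\]
Thus $w_u$ is a root variable followed by factors $y_\beta ay_\beta^{-1}$ with $a\ne1$ and distinct $\beta$, one for each change of level on the way from the root to $u$. The two ends of a jump get the same word. Conversely, two vertices with the same word are reached without a change of level from the same root, or from the same level of the same block. So two vertices have the same word exactly when they lie in the same sheet.

If $w\ne w'$ are two of these words, then $w^{-1}w'$ simplifies to a reduced word. To see this, cancel their common initial factors. If the next two factors belong to the same block, merge them into $y_\beta(aa')y_\beta^{-1}$, where $aa'\ne1$.

Fix vertices $v_0,\dots,v_k$ and elements $h_0,\dots,h_k\in H$, and put
\[
\rho_l=t(v_l)h_lt(v_l)^{-1}=w_{v_l}d_lw_{v_l}^{-1},\qquad\text{where }d_l=c_{v_l}h_lc_{v_l}^{-1}.
\]
Conjugating each factor of $\Phi$ by a fixed element of that factor is an automorphism. So $\rho_0\cdots\rho_k$ is trivial in $\Phi$ exactly when $d_0\cdots d_k$ is, and this does not depend on the variables. Suppose that it is nontrivial, and let $d'_1\cdots d'_r$ be the normal form of $d_0\cdots d_k$. In $\Gamma$ we then have
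\[
\rho_0\cdots\rho_k=w_1\,d'_1\,(w_1^{-1}w_2)\,d'_2\cdots(w_{r-1}^{-1}w_r)\,d'_r\,w_r^{-1},
\]
where $r\ge1$, all $d'_j\ne1$, and consecutive words $w_j$ are different. This is a reduced word of length $O(1)$. By Lemma~\ref{lem:word} it equals $1$ with probability $O(1/Q)$. There are $O(q^{3k+3})$ choices of the $v_l$ and $h_l$, and $Q=q^{3k+5}$, so a union bound finishes the proof.
\end{proof}

\section{Bicriteria hardness of basic spanners}

We now make the middle edges cheap. The graph $\hat G$ has a vertex $(v,gH_v)$ for each vertex $v$ of $G$ and each left coset of $H_v$ in $\Gamma$. For each edge $uv$ of $G$ and each $g\in\Gamma$, the \emph{$g$-copy} of $uv$ joins $(u,gH_u)$ to $(v,gH_v)$. Copies with the same ends are merged, so $\hat G$ is a simple unweighted graph. Put
\[
B_0=2(k+1)^2\,16^T\,m\,|\Gamma|.
\]

\begin{lemma}\label{lem:complete}
If the formula is satisfiable, then with probability at least $0.99$ the graph $\hat G$ has a $3$-spanner with at most $B_0$ edges.
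\end{lemma}

\begin{proof}
Take all copies of all edges of the spanner in Lemma~\ref{lem:yes}. The $g$-copy of an edge of $G$ is spanned by the $g$-copy of its spanning path. The chosen edges of $F$ have at most $B_0/2$ copies. An edge $uv$ has $|\Gamma|/|H_u\cap H_v|$ distinct copies. For a middle edge this is at most $|\Gamma|/q$, by~\eqref{eq:middle} and Lemma~\ref{lem:mix}. There are at most $k^2\alpha^2m\le qm$ middle edges, so they have at most $m|\Gamma|$ copies in total.
\end{proof}

For the other direction we first pull a path of $\hat G$ back into a single copy of $G$. Given a tree $\cT$ in $F$ and a set $S\subseteq F$, an \emph{$S$-route} in $\cT$ is a sequence of vertices in which each step is an edge of $S\cap\cT$ or a jump in $\cT$.

\begin{lemma}\label{lem:retract}
Let $\hat S$ be a $k$-spanner of $\hat G$, let $g\in\Gamma$, and let $S$ be the set of edges of $F$ whose $g$-copy is in $\hat S$. Let $e_0\in F_1$ be an edge that is not bad. Then there are a good tree $\cT$ containing $e_0$, a number $1\le h\le k$, and an $S$-route in $\cT$ between the ends of $e_0$ that has no jump of layer $h$.
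\end{lemma}

\begin{proof}
The ends of the $g$-copy of $e_0$ are joined in $\hat S$ by a path of length $j\le k$. Its $l$th edge is the $g_l$-copy of an edge $e_l=v_{l-1}v_l$ of $G$, where $v_0,v_j$ are the ends of $e_0$. Replace each middle edge among the $e_l$ by the two flags and the $F_i$-edge that define it, and add $e_0$. The resulting subgraph $\cT$ of $F$ is connected and has at most $K$ edges. Since $e_0$ is not bad, $\cT$ is a good tree. Each middle edge $e_l$ is a jump in $\cT$.

Set $g_0=g_{j+1}=g$ and $\rho_l=g_l^{-1}g_{l+1}$ for $0\le l\le j$. Then $\rho_l\in H_{v_l}$ and $\rho_0\cdots\rho_j=1$. Let $\varphi_l$ be the product $\rho_0\cdots\rho_{l-1}$ taken in $\Phi$. We have $\varphi_0=1$, and $\varphi_{j+1}=1$ because $\cT$ is free. If $1\le l\le j$ and $\varphi_l=1$, then $g_l=g$, so $e_l$ is an edge of $S$ or a jump.

Let $l<l'$ be consecutive indices at which $\varphi$ is trivial. We claim that $v_l$ and $v_{l'-1}$ lie in the same sheet. This is clear if $l'=l+1$. Otherwise, note that multiplying a nontrivial element of a free product on the right by an element of one factor either gives $1$, or preserves the factor in which the normal form begins. So $\varphi_{l+1}=\rho_l$ and $\varphi_{l'-1}=\rho_{l'-1}^{-1}$ lie in the same factor, as claimed.

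We may therefore replace the part of the walk from $v_l$ to $v_{l'-1}$ by jumps within the class of $v_l$. Doing so for all such pairs gives an $S$-route that visits only classes visited by $v_0,\dots,v_j$. The ends lie in $V_0\cup V_1$, and there are at most $k-1$ other vertices $v_l$. So some class $V_{h+1}$ with $1\le h\le k$ is missed.
\end{proof}

Next we climb from the missing layer back to the first. Given $S\subseteq F$ and $1\le h\le k$, define
\[
S^h_h=S\cap F_h,\qquad S^h_i=(S\cap F_i)\cup\hull_i(S^h_{i+1})\quad\text{for }i=h-1,\dots,1.
\]

\begin{lemma}\label{lem:climb}
If a good tree $\cT$ contains $e_0\in F_1$ and has an $S$-route between the ends of $e_0$ with no jump of layer $h$, then $e_0\in S^h_1$.
\end{lemma}

\begin{proof}
Let $\cT_i$ be the component of $\cT\cap(F_1\cup\dots\cup F_i)$ that contains $e_0$. We show for $i=h,\dots,1$ that the ends of $e_0$ are joined by an $(S\cup S^h_i)$-route in $\cT_i$. This suffices: $\cT_1$ is a tree with no jumps, so the route for $i=1$ must use $e_0$.

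Start with $i=h$. Each step of the given route corresponds to a path of $\cT$. As there is no jump of layer $h$, this path lies in $F_1\cup\dots\cup F_h$ or in $F_{h+1}\cup\dots\cup F_{k+1}$. So it is either contained in $\cT_h$ or has no edge of $\cT_h$. In the second case its two ends have the same nearest vertex in $\cT_h$. Discarding all steps of the second kind leaves the required route.

Now suppose that we have the route in $\cT_{i+1}$. Call the components of $\cT_{i+1}-V(\cT_i)$ \emph{branches}. Each branch is attached to $\cT_i$ by one edge, which is a flag of layer $i$. A jump with an end in $\cT_i$ has layer less than $i$, so it lies entirely in $\cT_i$. Hence every excursion of the route from $\cT_i$ leaves by a flag $(v,a)$ and returns by a flag $(v',a')$, and both are in $S^h_{i+1}$.

During the excursion, a step from one branch to another corresponds to a path that contains both attaching flags. Such a step is a jump of layer $i$, and these two flags are parallel along a path of $F_i\cap\cT_i$. In a tree this relation is transitive, because $\tau^2=1$ for every shift. So $(v,a)$ and $(v',a')$ are parallel along the path from $v$ to $v'$ in $F_i\cap\cT_i$. This path is short since $\cT$ is good. It therefore lies in $\hull_i(S^h_{i+1})\subseteq S^h_i$, and we replace the excursion by it. Doing this for all excursions gives the route in $\cT_i$.
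\end{proof}

\begin{lemma}\label{lem:sound}
If the formula is unsatisfiable, then with probability at least $0.9$ every $k$-spanner of $\hat G$ has at least $48^Tm|\Gamma|$ edges.
\end{lemma}

\begin{proof}
Assume the conclusions of Lemma~\ref{lem:bad}, and of Lemma~\ref{lem:sample} for all $i$. Let $\hat S$ be a $k$-spanner.

An edge $uv$ of $F$ that is not bad has no parallel edge. It is also a free tree whose two ends lie in different sheets, so $H_u\cap H_v=\{1\}$. Hence the copies of these edges, over all edges and all $g\in\Gamma$, are distinct. By averaging, there is a $g$ for which the set $S$ of Lemma~\ref{lem:retract} has size at most $s=|\hat S|/|\Gamma|+m$.

By Lemma~\ref{lem:sample}, $|S^h_1|\le(5KR)^ks$ for every $h$. By Lemmas~\ref{lem:retract} and~\ref{lem:climb}, every edge of $F_1$ is bad or lies in some $S^h_1$. Therefore
\[
64^Tm=|F_1|\le m+k(5KR)^ks.
\]
Since $R=O(T)$, this gives $s-m\ge48^Tm$ for large $T$.
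\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The graph $\hat G$ has at most $B_0$ vertices. Add $B_0$ isolated vertices, and join all components in a tree pattern by new edges. The result is connected and has $n$ vertices, with $B_0\le n\le2B_0$. It can be built in time $N^{O(T)}$, with negligible error in the sampling.

There are fewer than $n$ new edges. So in the satisfiable case Lemma~\ref{lem:complete} gives a $3$-spanner with at most $2n$ edges. The new edges are bridges, so every $k$-spanner of the new graph contains one of $\hat G$. In the unsatisfiable case, Lemma~\ref{lem:sound} shows that it has at least $48^Tm|\Gamma|\ge2^Tn$ edges.

A constant $T$ gives any constant gap in polynomial time. For $T=\lceil\log^{1/\epsilon}N\rceil$ the time is quasi-polynomial and $\log n=O(T^{1+\epsilon})$, so $2^T\ge2^{\log^{1-\epsilon}n}$ for large $N$. For $T=\lceil\sqrt N\rceil$ the time is $2^{o(N)}$ and $\log n=O(T\log T)$, so $2^T\ge n^{c/\log\log n}$.
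\end{proof}

\section{Conclusion}

We showed that the promise of a linear-size $3$-spanner does not help in finding a spanner of nearly linear size with any constant stretch, and that Min-Rep stays hard when its own graph has large girth. The gap in Theorem~\ref{thm:main} is subpolynomial, like that of~\cite{DKR}, and we have not shown a gap of $n^{\Omega(1)}$.

\paragraph{How much extra stretch is needed?}
Our reduction treats only constant $k$. It uses the $2$-to-$1$ Games Theorem with constant error, and the alphabet grows by a power with each layer. On the other side, stretch $O(\log n/\log\log n)$ is enough for $n\cdot polylog(n)$ edges in every graph. It would be interesting to find the smallest stretch at which this size can be reached in polynomial time when a linear-size $3$-spanner is known to exist.

\begin{thebibliography}{99}
\bibitem{ADDJS} I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares. On sparse spanners of weighted graphs. \emph{Discrete Comput. Geom.}, 9:81--100, 1993.
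\bibitem{AL} A.~Amit and N.~Linial. Random graph coverings I: General theory and graph connectivity. \emph{Combinatorica}, 22(1), 2002.
\bibitem{And} M.~Andrews. Hardness of buy-at-bulk network design. In \emph{FOCS}, 2004.
\bibitem{BBMRY} P.~Berman, A.~Bhattacharyya, K.~Makarychev, S.~Raskhodnikova, and G.~Yaroslavtsev. Approximation algorithms for spanner problems and directed Steiner forest. \emph{Inform. and Comput.}, 222, 2013.
\bibitem{BST} H.~Bradford, J.~Schneider, and A.~Thom. The length of mixed identities for finite groups. arXiv:2306.14532.
\bibitem{CJMN} P.~Chalermsook, Y.~Jiang, S.~Mukhopadhyay, and D.~Nanongkai. Shortcuts and transitive-closure spanners approximation. arXiv:2502.08032.
\bibitem{CD} E.~Chlamt\'a\v{c} and M.~Dinitz. Lowest-degree $k$-spanner: Approximation and hardness. \emph{Theory of Computing}, 12(15):1--29, 2016.
\bibitem{DKR} M.~Dinitz, G.~Kortsarz, and R.~Raz. Label Cover instances with large girth and the hardness of approximating basic $k$-spanner. \emph{ACM Trans. Algorithms}, 12(2), 2016. arXiv:1203.0224.
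\bibitem{DZ} M.~Dinitz and Z.~Zhang. Approximating low-stretch spanners. In \emph{SODA}, 2016.
\bibitem{DKKMS1} I.~Dinur, S.~Khot, G.~Kindler, D.~Minzer, and M.~Safra. Towards a proof of the 2-to-1 games conjecture? In \emph{STOC}, 2018.
\bibitem{DKKMS2} I.~Dinur, S.~Khot, G.~Kindler, D.~Minzer, and M.~Safra. On non-optimally expanding sets in Grassmann graphs. In \emph{STOC}, 2018.
\bibitem{DMR} I.~Dinur, E.~Mossel, and O.~Regev. Conditional hardness for approximate coloring. \emph{SIAM J. Comput.}, 39(3), 2009. arXiv:cs/0504062.
\bibitem{DS} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In \emph{STOC}, 2014. arXiv:1305.1979.
\bibitem{EP} M.~Elkin and D.~Peleg. Strong inapproximability of the basic $k$-spanner problem. In \emph{ICALP}, 2000.
\bibitem{HHZ} B.~Haeupler, D.~E. Hershkowitz, and G.~Zuzic. Tree embeddings for hop-constrained network design. In \emph{STOC}, 2021. arXiv:2011.06112.
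\bibitem{KKMO} S.~Khot, G.~Kindler, E.~Mossel, and R.~O'Donnell. Optimal inapproximability results for MAX-CUT and other 2-variable CSPs? \emph{SIAM J. Comput.}, 37(1):319--357, 2007.
\bibitem{KMS1} S.~Khot, D.~Minzer, and M.~Safra. On independent sets, 2-to-2 games, and Grassmann graphs. In \emph{STOC}, 2017.
\bibitem{KMS2} S.~Khot, D.~Minzer, and M.~Safra. Pseudorandom sets in Grassmann graph have near-perfect expansion. \emph{Ann. of Math.}, 198(1), 2023.
\bibitem{Kor} G.~Kortsarz. On the hardness of approximating spanners. \emph{Algorithmica}, 30(3):432--450, 2001.
\bibitem{KP} G.~Kortsarz and D.~Peleg. Generating sparse 2-spanners. \emph{J. Algorithms}, 17(2), 1994.
\bibitem{Raz} R.~Raz. A parallel repetition theorem. \emph{SIAM J. Comput.}, 27(3), 1998.
\end{thebibliography}

\end{document}
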